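\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmargin=25mm, vmargin=20mm]{geometry}
\usepackage[colorlinks]{hyperref}

\title{Sign and minimal-periodic partitions in topological full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qu}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\inv}{^{-1}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\aper}{\mathrm{aper}}
\newcommand{\defbold}{\textbf}
\newcommand{\grp}[1]{\langle #1 \rangle}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Fgp}[1]{\tau[#1]}

\begin{document}

\begin{abstract}
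We show that every finitely generated subgroup $G$ of the topological full group $\Fgp{g}$ of a compact minimal system admits a clopen partition into minimal and periodic parts, a result obtained by Reid for virtually polycyclic $G$. In fact $\Fgp{G}=\Fgp{h}$ for a single element $h$. We determine exactly which aperiodic homeomorphisms $g$ have this last property, and exactly which ones satisfy Reid's sign partition theorem; on a zero-dimensional space, both classes consist of the pointwise almost periodic homeomorphisms. Finally, we show that the minimal-periodic partition exists for all free minimal actions of a group $\Gamma$ if and only if $\Gamma$ is locally finite or virtually cyclic. These results answer three questions of Reid.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a group acting by homeomorphisms on a nonempty compact Hausdorff space $X$. The \defbold{topological full group} $\Fgp{\Gamma}$ is formed by the homeomorphisms of $X$ that agree with an element of $\Gamma$ on each piece of some finite clopen partition. For a single homeomorphism $g$ we abbreviate $\Fgp{\grp{g}}$ to $\Fgp{g}$. Suppose that $g$ is \defbold{aperiodic}, meaning that all its orbits are infinite. Then each $g$-orbit is a copy of $\bZ$, ordered by $x<_g gx$, and each $h\in\Fgp{g}$ has a unique locally constant \defbold{cocycle} $c_h:X\to\bZ$ with $hx=g^{c_h(x)}x$. For a finite set $S\subseteq\Fgp{g}$, let $|S|_g$ be the largest value of $|c_a(x)|$ for $a\in S$ and $x\in X$. We call $(X,g)$ a \defbold{compact minimal system} if $X$ is infinite and every $g$-orbit is dense.

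This article concerns two decompositions introduced by C. Reid \cite{Reid}, whose use of oriented orbits goes back to work of R. Belinskaya \cite{Bel} and F. Le Ma\^{i}tre \cite{LM} in ergodic theory.

\begin{defn}
For a group $G$ acting on $X$, let $X_\per$ and $X_\aper$ be the sets of points with finite and infinite orbit respectively. The action is \defbold{strongly periodic} if it factors through a finite group and every element has a clopen set of fixed points. We say $G$ admits a \defbold{minimal-periodic partition} if $X_\aper$ is a union of finitely many clopen $G$-minimal subspaces and $G$ is strongly periodic on $X_\per$.

Let $g$ be aperiodic and $h\in\Fgp{g}$. The $h$-orbit of $x$ is \defbold{positive} if $c_{h^n}(x)\to\pm\infty$ as $n\to\pm\infty$, and \defbold{negative} if it is positive for $h\inv$. Let $X_+$ and $X_-$ be the unions of the positive and of the negative orbits. We say $h$ admits a \defbold{sign partition} if $X=X_+\sqcup X_-\sqcup X_\per$, all three sets are clopen, and $h$ has finite order on $X_\per$.
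\end{defn}

For a compact minimal system $(X,g)$, Reid proved that every element of $\Fgp{g}$ admits a sign partition, and that every virtually polycyclic subgroup admits a minimal-periodic partition \cite[Theorems 1.2 and 1.4]{Reid}. He asked for which aperiodic $g$ the first theorem, or weak forms of it, remain true; for which finitely generated groups the second remains true; and whether the second has an analogue for flows \cite[Questions 1.11--1.13]{Reid}. We answer all three questions, beginning with the second.

\begin{thm}[See \S\ref{sec:mp}]\label{thm:mp}
Let $g$ be a homeomorphism of a compact Hausdorff space that admits a minimal-periodic partition. Then every finitely generated subgroup $G=\grp{S}$ of $\Fgp{g}$ admits a minimal-periodic partition. For a compact minimal system there are at most $|S|_g$ infinite minimal parts, and this bound is sharp.
\end{thm}

There are consequences for pointwise almost periodic (p.a.p.) actions, which are those whose orbit closures are all compact and minimal, and for subgroups that are not finitely generated.

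\begin{cor}\label{cor:mp}
\begin{enumerate}[(i)]
\item If $f$ is a p.a.p.\ homeomorphism of a locally compact Hausdorff space, then every finitely generated subgroup of $\Fgp{f}$ is p.a.p.
\item Let $(X,g)$ be a compact minimal system and let $G$ be any subgroup of $\Fgp{g}$. Then $X$ is the disjoint union of a family of open $G$-minimal subspaces and a closed subspace on which $G$ acts as a locally finite group.
\end{enumerate}
\end{cor}

In the virtually polycyclic case, Reid also finds a normal subgroup that acts as $\bZ$ on finitely many clopen pieces of each infinite minimal part. This cannot persist in general, since $\Fgp{g}$ can contain a finitely generated infinite simple group acting minimally \cite{Mat}. What persists is that $G$ has the orbits of a cyclic group, and we can say exactly when this happens. Call $g$ \defbold{clopen-recurrent} if for every clopen set $U$ and every $x\in U$ there is $n>0$ with $g^nx\in U$. Minimal homeomorphisms, and more generally p.a.p.\ homeomorphisms, are clopen-recurrent.

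\begin{thm}[See \S\ref{sec:cyclic}]\label{thm:cyclic}
Let $g$ be an aperiodic homeomorphism of a compact Hausdorff space. The following are equivalent:
\begin{enumerate}[(i)]
\item $g$ is clopen-recurrent;
\item every finitely generated $G\le\Fgp{g}$ has the same orbits as some $h\in\Fgp{g}$;
\item for every finitely generated $G\le\Fgp{g}$ there is $h\in\Fgp{g}$ with $\Fgp{G}=\Fgp{h}$.
\end{enumerate}
\end{thm}

The exact condition for the sign partition is slightly different, because elements of $\Fgp{g}$ are very constrained near a $g$-invariant connected component of $X$.

\begin{defn}
Let $g$ be aperiodic. A clopen set $V$ is \defbold{admissible} if it contains no $g$-invariant connected component of $X$. A \defbold{run} in $V$ is a maximal set of consecutive points of a $g$-orbit that all lie in $V$. A run is \defbold{one-sided} if it is infinite but is not a whole $g$-orbit.
\end{defn}

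\begin{thm}[See \S\ref{sec:sign}]\label{thm:sign}
Let $g$ be an aperiodic homeomorphism of a compact Hausdorff space.
\begin{enumerate}[(a)]
\item The following are equivalent:
\begin{enumerate}[(i)]
\item for each $h\in\Fgp{g}$, the finite $h$-orbits have bounded size;
\item for each finitely generated $G\le\Fgp{g}$, the finite $G$-orbits have bounded size;
\item for each admissible set $V$, the finite runs in $V$ have bounded size.
\end{enumerate}
\item The following are equivalent:
\begin{enumerate}[(i)]
\item every $h\in\Fgp{g}$ admits a sign partition;
\item every infinite orbit of every $h\in\Fgp{g}$ is positive or negative;
\item no admissible set has a one-sided run.
\end{enumerate}
\end{enumerate}
\end{thm}

Part (a) answers \cite[Question 1.11(a)]{Reid}. Part (b) of that question asks when $X_\aper$ always splits into compact sets on which $h$ is positive and negative; this property lies between (b)(i) and (b)(ii), so it is equivalent to both. On a zero-dimensional space all clopen sets are admissible, and the answer simplifies.

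\begin{cor}\label{cor:zero}
For an aperiodic homeomorphism $g$ of a compact zero-dimensional Hausdorff space, the conditions of Theorem~\ref{thm:cyclic} and of Theorem~\ref{thm:sign}(b) are all equivalent to $g$ being p.a.p.
\end{cor}

We next ask how far Theorem~\ref{thm:mp} depends on the acting group being $\bZ$. An \defbold{almost one-to-one extension} of a minimal $\Gamma$-space $X$ is a compact Hausdorff minimal $\Gamma$-space $X'$ with a continuous equivariant map $X'\to X$, some fibre of which is a single point. If $\Gamma$ is finitely generated, we regard each orbit as a Schreier graph.

\begin{thm}[See \S\ref{sec:conclusion}]\label{thm:actions}
Let $\Gamma$ be a finitely generated group acting minimally on an infinite compact Hausdorff space $X$. The following are equivalent:
\begin{enumerate}[(i)]
\item every element of $\Gamma$ has a clopen set of fixed points, and some orbit is quasi-isometric to $\bZ$;
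\item in every almost one-to-one extension of $X$, every finitely generated subgroup of the topological full group admits a minimal-periodic partition;
\item in every almost one-to-one extension of $X$, every element of the topological full group admits a minimal-periodic partition.
\end{enumerate}
\end{thm}

\begin{thm}[See \S\ref{sec:conclusion}]\label{thm:groups}
For an arbitrary group $\Gamma$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\Gamma$ is locally finite or virtually cyclic;
\item for every free minimal action of $\Gamma$ on a compact Hausdorff space, every finitely generated subgroup of $\Fgp{\Gamma}$ admits a minimal-periodic partition;
\item for every such action and every $h\in\Fgp{\Gamma}$, the finite $h$-orbits have bounded size.
\end{enumerate}
If $\Gamma$ is countable, it suffices in (ii) and (iii) to consider actions on the Cantor space.
\end{thm}

For a minimal flow $g:\bR\to\mathrm{Homeo}(X)$, Reid defines the \defbold{piecewise group} to consist of the bijections that agree with some $g(r)$ on each piece of a finite partition of $X$, the interiors of the pieces having dense union. He asks whether each such bijection has finitely many disjoint invariant open sets with dense union, on each of which it is minimal or of finite order. The answer is negative for every nontrivial flow.

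\begin{cor}\label{cor:flow}
The piecewise group of a minimal flow on a compact Hausdorff space with more than one point contains an element that has, for each $n\ge2$, a nonempty open set of points of least period $n$. This element has no decomposition of the kind just described.
\end{cor}

The classical model for Theorem~\ref{thm:mp} is M. Keane's decomposition of an interval exchange \cite{Keane}. Its version for finitely generated groups of interval exchanges is known as Imanishi's theorem; see \cite{DFG}. These results do not conflict with Corollary~\ref{cor:flow}, where the pieces need not be finite unions of intervals. The way we obtain interior points of minimal sets, by covering $X$ with finitely many translates, is that of \cite[Lemma 3.3]{Reid}; for Theorem~\ref{thm:mp} alone, only a short extension of that argument is required. The closest relative of Theorem~\ref{thm:groups} is the theorem of N. Sz\H{o}ke \cite{Sz}, extending \cite{EM}, that a finitely generated group has a minimal action whose topological full group contains a nonabelian free group exactly when it is not virtually cyclic. Our construction of towers in \S\ref{sec:towers} is in the spirit of Y. Katznelson's thin $\alpha\beta$-sets in the circle \cite{Kat}.

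\subsection*{Open questions}

The extensions in Theorem~\ref{thm:actions} cannot be omitted: for a free action of $\bZ^2$ by rotations of the circle, the topological full group is $\bZ^2$ itself, and all its nontrivial subgroups are minimal. Thus we do not settle the following.

\begin{qu}
For which free minimal actions of $\bZ^2$ on the Cantor space does every finitely generated subgroup of $\Fgp{\bZ^2}$ admit a minimal-periodic partition?
\end{qu}

\subsection*{Structure of the article}
After some preliminaries (\S\ref{sec:prelim}), we study a finitely generated subgroup by counting the ways in which its orbits cross a finite part of a $g$-orbit; this gives Theorems~\ref{thm:cyclic} and~\ref{thm:mp} (\S\ref{sec:fg}). The same count is used in \S\ref{sec:sign} to prove Theorem~\ref{thm:sign}. Other acting groups and flows are treated in \S\ref{sec:groups}.

\section{Preliminaries}\label{sec:prelim}

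\subsection{Notation}

Unless stated otherwise, $X$ is a nonempty compact Hausdorff space. Intervals $[a,b]$ are intervals of integers. Given a homeomorphism $g$, we write $\omega(x)=\bigcap_{n\ge0}\ol{\{g^ix\mid i\ge n\}}$. This set is nonempty, closed and invariant, so it contains a closed $g$-minimal set. In a closed $g$-minimal set, every orbit visits every nonempty relatively open subset with bounded gaps.

If $A$ is clopen and $gA\cap A=\emptyset$, we write $\sigma_A\in\Fgp{g}$ for the involution that exchanges $x$ and $gx$ for each $x\in A$ and fixes all other points.

When $g$ is aperiodic, the words `least', `greatest', `above' and `below' refer to $\le_g$. If $x$ has an infinite orbit under $h\in\Fgp{g}$, then $n\mapsto c_{h^n}(x)$ is injective with bounded increments, so at each end of $\bZ$ it tends to $+\infty$ or to $-\infty$. Hence an $h$-orbit is positive or negative if and only if it is unbounded both above and below.

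\subsection{Finite orbits and minimal subspaces}

An action \defbold{has clopen fixed sets} if the set of fixed points of each group element is clopen. Free actions have this property, and it passes from $\Gamma$ to $\Fgp{\Gamma}$. The next lemma is essentially \cite[Lemma 2.1 and Proposition 2.4]{Reid}.

\begin{lem}\label{lem:basic}
Let $G$ be a finitely generated group acting on $X$ with clopen fixed sets.
\begin{enumerate}[(i)]
\item The set $X_\per$ is open. It is closed if and only if the finite orbits have bounded size, and in that case $G$ is strongly periodic on $X_\per$.
\item If every nonempty closed $G$-invariant subset of $X_\aper$ has nonempty interior in $X$, then $G$ admits a minimal-periodic partition.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $S$ be a finite symmetric generating set containing $1$. Then $|Gx|\le n$ if and only if $|S^nx|\le n$, which is a clopen condition on $x$. The first two claims follow, using compactness. The last follows because $G$ has only finitely many subgroups of index at most $n$.

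(ii) The interior of a closed minimal set $K\subseteq X_\aper$ is nonempty and invariant, so it equals $K$. Removing all these open sets from $X_\aper$ leaves a closed invariant set with no minimal subset, which must be empty. By compactness there are finitely many sets $K$. Thus $X_\per$ is clopen, and (i) applies.
\end{proof}

\subsection{Recurrence}

The following facts are standard; compare \cite{AGW}.

\begin{lem}\label{lem:return}
Let $g$ be a homeomorphism of $X$.
\begin{enumerate}[(i)]
\item Let $U$ be a clopen set, every point of which returns to $U$ under a positive power of $g$. If $x\in U$, then every nonempty invariant subset of $\omega(x)$ meets $U$.
\item If $X$ is zero-dimensional and $g$ is clopen-recurrent, then $g$ is p.a.p.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first return time is locally constant on $U$, so it is bounded, say by $b$. The clopen set $Y=\bigcup_{i=0}^bg^iU$ therefore satisfies $gY\subseteq Y$. Hence $\omega(x)\subseteq Y$, and the claim follows.

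(ii) For any clopen $U$, form $Y$ as above. No point of the clopen set $Y\smallsetminus gY$ returns to that set, so $gY=Y$. Thus every orbit meeting $U$ visits it with bounded gaps in both directions. Since clopen sets form a base, all orbit closures are minimal.
\end{proof}

\section{Finitely generated subgroups}\label{sec:fg}

\subsection{Crossings}\label{sec:crossings}

Fix an aperiodic homeomorphism $g$ of $X$ and a finite symmetric set $S\subseteq\Fgp{g}$. Put $G=\grp{S}$ and $s=\max\{1,|S|_g\}$. For $x\in X$, let $\mc{G}_x$ be the graph on $\bZ$ in which $n$ is joined to $n+c_a(g^nx)$ for each $a\in S$. Under $n\mapsto g^nx$, its components correspond to the $G$-orbits in $\grp{g}x$. Adjacent vertices differ by at most $s$, and hence so do successive vertices of a component.

\begin{defn}
A \defbold{window} is a finite interval $I$ with at least $s$ elements. Its \defbold{left margin} and \defbold{right margin} consist of its first $s$ and its last $s$ elements. A \defbold{crossing} of $I$ is a component of the induced subgraph $\mc{G}_x[I]$ that meets both margins. Write $k_x(I)$ for the number of crossings.
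\end{defn}

For fixed $I$, the number $k_x(I)$ is locally constant in $x$, and $k_{g^jx}(I)=k_x(I+j)$.

\begin{lem}\label{lem:monotone}
Let $I\subseteq J$ be windows.
\begin{enumerate}[(i)]
\item A path in $\mc{G}_x$ that starts in or below the left margin of $I$, and ends in or above the right margin, has a subpath in $I$ meeting both margins.
\item We have $k_x(J)\le k_x(I)$. Equality holds if and only if each crossing of $I$ lies in a crossing of $J$ and no two lie in the same one.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Stop the path at its first vertex in or above the right margin. Then start it at its last remaining vertex in or below the left margin. Since no edge can jump over a margin, the resulting subpath is as required.

(ii) By (i), each crossing of $J$ contains a crossing of $I$. As distinct crossings of $J$ are disjoint, both assertions follow.
\end{proof}

We now record the places at which a crossing is lost when a long window is extended by one vertex. For $n\ge s$, define the clopen set
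\[
D_n=\{x\in X\mid k_x([-n,-1])>k_x([-n,0])\ \text{ or }\ k_x([1,n])>k_x([0,n])\}.
\]

\begin{lem}\label{lem:defect}
\begin{enumerate}[(i)]
\item We have $D_{n+1}\subseteq D_n$ for all $n\ge s$.
\item Each closed $g$-minimal set $M$ is disjoint from $D_n$ for some $n$.
\item Let $t\ge0$. If $x$ is the least point of $Gx$ and $g^tx\in Gx$, then $g^{-s}x\in D_{t+s}$. If $x$ is the greatest point of $Gx$ and $g^{-t}x\in Gx$, then $g^sx\in D_{t+s}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By symmetry, it suffices to assume that $k_x([-n,-1])=k_x([-n,0])$ and to deduce that $k_x(I)=k_x(J)$, where $I=[-n-1,-1]$ and $J=[-n-1,0]$. We check the criterion of Lemma~\ref{lem:monotone}(ii).

A crossing $C$ of $I$ contains a crossing of $[-n,-1]$, which by assumption lies in a crossing of $[-n,0]$. So the component of $\mc{G}_x[J]$ containing $C$ meets the right margin of $J$. It also meets the left margin, and is thus a crossing of $J$.

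Suppose distinct crossings $C_1,C_2$ of $I$ lie in one component of $\mc{G}_x[J]$. Then each $C_i$ contains a neighbour $v_i\in[-s,-1]$ of $0$. Follow a path in $C_i$ from $v_i$ to the left margin of $I$, stopping at its first vertex that is at most $-n+s-1$. This shows that $v_i$ lies in a crossing $C_i'\subseteq C_i$ of $[-n,-1]$. But $C_1'$ and $C_2'$ are distinct and are joined through $0$, contrary to our assumption.

(ii) Let $k$ be the least value of $k_y(I)$ over all $y\in M$ and all windows $I$, and fix a window $I$ at which it is attained. The set $\{y\in M\mid k_y(I)=k\}$ is nonempty and relatively open, so every orbit in $M$ visits it with gaps bounded by a constant. Therefore, for all $y\in M$ and all windows $J$ beyond a fixed size, $J$ contains a translate $I+j$ with $k_y(I+j)=k$. Lemma~\ref{lem:monotone} and the choice of $k$ give $k_y(J)=k$. Hence $M\cap D_n=\emptyset$ for large $n$.

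(iii) In the first case, the component of $0$ in $\mc{G}_x$ contains a crossing of $[1-s,t]$, but it misses the left margin of $[-s,t]$. Thus $k_x([1-s,t])>k_x([-s,t])$, which gives $g^{-s}x\in D_{t+s}$. The second case is symmetric.
\end{proof}

\begin{prop}\label{prop:stable}
Suppose that $g$ is clopen-recurrent. Then there is $N\ge s$ with the following properties.
\begin{enumerate}[(i)]
\item Every infinite $G$-orbit is unbounded above and below. Every finite $G$-orbit lies in a set of $N$ consecutive points of a $g$-orbit.
\item For each $t\in\bZ$, the set $E_t=\{x\in X\mid g^tx\in Gx\}$ is clopen.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose $x\in\bigcap_nD_n$, and let $M\subseteq\omega(x)$ be a closed minimal set. By Lemma~\ref{lem:return}(i), $M$ meets every $D_n$, contradicting Lemma~\ref{lem:defect}(ii). So the intersection is empty. By compactness there is $N$ such that $D_n=\emptyset$ for all $n\ge N$. Now (i) follows from Lemma~\ref{lem:defect}(iii).

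For (ii), we may assume $t\ge0$, since $E_{-t}=g^tE_t$. Fix $x$. Extending a window with at least $N$ elements by one vertex does not change $k_x$, so $k_x$ has the same value on all such windows. Let $I=[-N,t+N]$. We claim that if $0$ and $t$ are connected in $\mc{G}_x$, then they are connected in $\mc{G}_x[I]$. This suffices, because $\mc{G}_x[I]$ is locally constant in $x$.

Otherwise $0$ and $t$ lie in distinct components $C_0,C_t$ of $\mc{G}_x[I]$, each of which has an edge leaving $I$. Each of them thus meets a margin of $I$ as well as $[0,t]$, and so contains a crossing of $[-N,0]$ or of $[t,t+N]$. By Lemma~\ref{lem:monotone}(ii), $C_0$ and $C_t$ are crossings of $I$. By the same lemma, they lie in distinct crossings of every larger window. Then no path joins $0$ to $t$, a contradiction.
\end{proof}

\subsection{A single element with the same orbits}\label{sec:cyclic}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
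Two elements of $\Fgp{g}$ that agree at a point agree on a clopen neighbourhood of it. By compactness, it follows that
\[
\Fgp{G}=\{f\in\Fgp{g}\mid fx\in Gx\text{ for all }x\in X\}
\]
for every $G\le\Fgp{g}$. Hence (ii) and (iii) are equivalent.

Assume (i), and let $G$ be finitely generated. If $x$ is not the greatest point of $Gx$, let $hx$ be the next point of $Gx$ above $x$. If it is, then $Gx$ is finite by Proposition~\ref{prop:stable}(i), and we let $hx$ be the least point of $Gx$. By the same proposition, $h$ is a bijection with the same orbits as $G$. Moreover, the integer $c$ with $hx=g^cx$ is determined by which of the clopen sets $E_t$, $|t|\le N$, contain $x$. So $h$ is a continuous bijection that is locally a power of $g$, that is, $h\in\Fgp{g}$. This proves (ii).

Now suppose that (i) fails, so that some point $x$ of a clopen set $U$ never returns to $U$. The clopen set $A=U\smallsetminus g\inv U$ contains $x$ and is disjoint from $gA$. Let $G=\grp{g^2,\sigma_A}$ and choose $y\in\omega(x)$. Then $\grp{g}x$ is a single $G$-orbit. On the other hand $\grp{g}y$ misses $U$, so it consists of the two $G$-orbits $\grp{g^2}y$ and $\grp{g^2}gy$.

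Suppose $h\in\Fgp{g}$ has the same orbits as $G$. For $z\in X$, let $\nu(z)$ be the number of points $w\in\grp{g}z$ such that exactly one of $w$ and $hw$ is strictly below $z$. The function $\nu$ is finite and locally constant, and each positive or negative $h$-orbit in $\grp{g}z$ contributes an odd number to $\nu(z)$. The three orbits above are unbounded in both directions, so $\nu$ is odd throughout $\grp{g}x$ and even at $y$. This is impossible, as $y\in\ol{\grp{g}x}$. Thus (ii) fails.
\end{proof}

\subsection{The minimal-periodic partition}\label{sec:mp}

\begin{proof}[Proof of Theorem~\ref{thm:mp}]
The parts of the minimal-periodic partition of $g$ are clopen and $G$-invariant, so we can treat them separately. On the periodic part, $G$ has finite orbits and clopen fixed sets, and Lemma~\ref{lem:basic}(i) applies. We may therefore assume that $(X,g)$ is a compact minimal system. We may also assume that $S$ is symmetric and that $s=|S|_g\ge1$.

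Let $K$ be a nonempty closed $G$-invariant subset of $X_\aper$. By Proposition~\ref{prop:stable}(i), a $G$-orbit in $K$ is unbounded above and below, and its gaps are at most $s$. So the closed set $K\cup gK\cup\dots\cup g^{s-1}K$ contains a $g$-orbit, and hence equals $X$. In particular $K$ has nonempty interior, and Lemma~\ref{lem:basic}(ii) gives the partition.

For a fixed $x\in X$, every such $K$ meets $\{x,g\inv x,\dots,g^{1-s}x\}$, so there are at most $s$ infinite minimal parts. The bound is attained by $S=\{g^s\}$, where $g$ is an odometer with $\bZ/s\bZ$ as a factor.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mp}]
For (i), apply Theorem~\ref{thm:mp} to each orbit closure of $f$.

For (ii), suppose that $x$ has an infinite orbit under some finitely generated subgroup of $G$. Let $\Omega(x)$ be the union of the sets $\ol{Hx}$ over all such subgroups $H$. By Theorem~\ref{thm:mp}, each $\ol{Hx}$ is clopen and $H$-minimal. The union is directed, so $\Omega(x)$ is open and $G$-invariant. If $y\in\Omega(x)$, then $\ol{Hy}=\ol{Hx}$ for all sufficiently large $H$, and hence $\Omega(y)=\Omega(x)\subseteq\ol{Gy}$. Thus the sets $\Omega(x)$ are $G$-minimal, and any two are equal or disjoint. On the closed complement of their union, every finitely generated subgroup has only finite orbits, so it acts as a finite group by Lemma~\ref{lem:basic}(i).
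\end{proof}

\section{The sign partition for aperiodic homeomorphisms}\label{sec:sign}

In this section $g$ is an aperiodic homeomorphism of $X$. We begin with a criterion for a single element.

\begin{prop}\label{prop:single}
If every infinite orbit of $h\in\Fgp{g}$ is positive or negative, then $h$ admits a sign partition.
\end{prop}

\begin{proof}
Let $P_n$ be the clopen set of points $x$ with $x<_gh^ix$ for $0<|i|\le n$. These sets decrease, and a point in all of them would be the least point of an infinite orbit. So $P_N=\emptyset$ for some $N$. The least point of a finite orbit with more than $N$ points would lie in $P_N$. Hence, by Lemma~\ref{lem:basic}(i), $X_\per$ is clopen and $h$ has finite order on it.

Let $x\in X_+$, and let $h^mx$ be the least point of $\{h^nx\mid n\ge0\}$. Then $m<N$, as otherwise $h^mx\in P_N$. Writing $s=|\{h\}|_g$, we deduce that $c_{h^n}(x)\ge-Ns$ for all $n\ge0$. This is a closed condition on $x$, and no point of $X_-$ satisfies it. So $X_+$ is closed in $X_\aper$. Applying the argument to $h\inv$, so is $X_-$. Since $X_\aper=X_+\sqcup X_-$ is clopen, the proof is complete.
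\end{proof}

The next two lemmas explain the role of admissible sets.

\begin{lem}\label{lem:runs}
Let $V$ be admissible. Then there is $h\in\Fgp{g}$ that preserves each run in $V$, is transitive on each finite run, and has no finite orbit in any infinite run.
\end{lem}

\begin{proof}
If $x\in V$, then $x$ and $gx$ lie in different connected components. As $X$ is compact Hausdorff, some clopen set $B$ contains $x$ but not $gx$. Then $A=B\smallsetminus g\inv B$ is a clopen neighbourhood of $x$ with $gA\cap A=\emptyset$. By compactness, we can partition $V\cap g\inv V$ into clopen sets $A_1,\dots,A_r$ with $gA_i\cap A_i=\emptyset$. Put $h=\sigma_{A_1}\cdots\sigma_{A_r}$.

Each run is preserved by all the factors, and each pair of consecutive points in it is exchanged by exactly one factor. The product, in any order, of all adjacent transpositions of a finite interval is a single cycle on that interval, because each successive transposition merges two cycles. This deals with finite runs.

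Suppose $\Omega$ is a finite orbit in an infinite run $R$. Choose a finite interval $R'\supsetneq\Omega$ of $R$ that contains all points of $R$ within $r+1$ steps of $\Omega$. Deleting the transpositions not supported in $R'$ does not alter $h$ on $\Omega$, but produces a single cycle on $R'$. This is a contradiction.
\end{proof}

With $S$, $G$ and $s$ as in \S\ref{sec:crossings}, define the clopen set
\[
W=\{z\in X\mid c_a(g^jz)=c_a(z)\text{ for all }a\in S\text{ and }|j|\le s\}.
\]
Cocycles are constant on connected components, so $W$ contains every $g$-invariant component. Thus every clopen set disjoint from $W$ is admissible.

\begin{lem}\label{lem:W}
Let $x,x'$ be distinct points of a $G$-orbit $\Omega$. If $x\le_gz\le_gx'$ for some $z\in W$, then $\Omega$ is unbounded above and below.
\end{lem}

\begin{proof}
Identify $\grp{g}z$ with $\bZ$, with $z$ as $0$. Then $\Omega$ contains a point $v\in[-s,s]$, and some $a\in S$ moves $v$. The cocycle of $a$ has a constant value $c\ne0$ on $[-s,s]$. Suppose $c>0$; the other case is similar. The $a$-orbit of $v$ contains all points of $[-s,s]$ congruent to $v$ modulo $c$, and so includes points $v^-<0\le v^+$. Moreover $a$ takes no nonnegative point to a negative one. Hence the forward $a$-orbit of $v^+$ is nonnegative and the backward $a$-orbit of $v^-$ is negative. The $a$-orbit of $v$ is therefore infinite, and unbounded in both directions.
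\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
(a) Clearly (ii) implies (i), and (i) implies (iii) by Lemma~\ref{lem:runs}. Suppose that (ii) fails for $G$. Then there are finite $G$-orbits with least point $x_j$ and greatest point $g^{t_j}x_j$, where $0<t_j\to\infty$. By Lemma~\ref{lem:W}, $g^ix_j\notin W$ for $0\le i\le t_j$. Let $y$ be a cluster point of $(x_j)$; then the forward $g$-orbit of $y$ misses $W$. Choose a closed minimal set $M\subseteq\omega(y)$. By Lemma~\ref{lem:defect}(ii), $M$ is contained in the admissible set $V=X\smallsetminus(W\cup D_n)$ for some $n$.

Given $\ell$, there is $m\ge0$ such that $g^my,\dots,g^{m+\ell}y\in V$, because $V$ is a neighbourhood of $M$. The same then holds for $x_j$ in place of $y$, for some $j$ with $t_j>\max\{m+\ell,n\}$. By Lemma~\ref{lem:defect}, the points $g^{-s}x_j$ and $g^{t_j+s}x_j$ lie in $D_n$, and thus outside $V$. Between them is a finite run in $V$ with more than $\ell$ points. So (iii) fails.

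(b) Conditions (i) and (ii) are equivalent by Proposition~\ref{prop:single}. If an admissible set has a one-sided run, then Lemma~\ref{lem:runs} gives an element with an infinite orbit inside that run. This orbit is neither positive nor negative, so (ii) implies (iii).

Assume (iii), and suppose that $h\in\Fgp{g}$ has an infinite orbit that is neither positive nor negative. Replacing $g$ by $g\inv$ if necessary, we may assume that this orbit has a least point $y$. Take $S=\{h,h\inv\}$. By Lemma~\ref{lem:W}, the forward $g$-orbit of $y$ misses $W$. A closed minimal set $M\subseteq\omega(y)$ is therefore disjoint from $U=W\cup D_n$ for some $n$. By Lemma~\ref{lem:defect}, $g^{-s}y\in U$. Every point of $U$ returns to $U$, since the admissible set $X\smallsetminus U$ has no one-sided run. Lemma~\ref{lem:return}(i) now shows that $M$ meets $U$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zero}]
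Components are points and $g$ has no fixed point, so all clopen sets are admissible. If $g$ is p.a.p., then every point of a clopen set $U$ returns to $U$ in both directions, so $X\smallsetminus U$ has no one-sided run. If no clopen set has a one-sided run, then $g$ is clopen-recurrent. Finally, a clopen-recurrent $g$ is p.a.p.\ by Lemma~\ref{lem:return}(ii).
\end{proof}

\begin{rmk}
The conditions in Theorems~\ref{thm:cyclic}, \ref{thm:sign}(b) and~\ref{thm:sign}(a) are successively weaker, and no two coincide. On $(\bZ\cup\{\infty\})\times\bR/\bZ$, let $g$ be the product of the unit translation and an irrational rotation. This is not clopen-recurrent, but all runs in admissible sets are finite. Next, let $g$ be the product of an odometer and the shift on the orbit closure of $\dots000111\dots$. This is not p.a.p. However, along each orbit, membership of a given clopen set is periodic on either side of a stretch of bounded length, with bounded period. So the finite runs have bounded size.
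\end{rmk}

\section{Other acting groups}\label{sec:groups}

\subsection{Orbit graphs}

Let $\Gamma$ be a group with a finite symmetric generating set $T$ containing $1$, acting on $X$ with clopen fixed sets. Join $x$ to $tx$ for each $t\in T$, and let $d$ be the graph distance, which is infinite between different orbits. For $Y\subseteq X$, put $B(Y,r)=T^rY$; this set is closed if $Y$ is. Write $\partial A=B(A,1)\smallsetminus A$. An orbit is \defbold{nonamenable} if there is $\varepsilon>0$ such that $|\partial A|\ge\varepsilon|A\cup\partial A|$ for all its finite subsets $A$.

Because fixed sets are clopen, for each $x\in X$ and $r\ge0$ there is a neighbourhood $U$ of $x$ with the following two properties.
\begin{enumerate}[(U1)]
\item For $y\in U$, the rule $\gamma x\mapsto\gamma y$ ($\gamma\in T^r$) defines a graph isomorphism $B(x,r)\to B(y,r)$.
\item Distinct points of $U$ are at distance more than $r$.
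\end{enumerate}

The next lemma is a variant of known results on the ends of generic leaves \cite{Ghys,CC,Blanc}. Its proof ends with the counting argument of Burton and Keane \cite{BK}.

\begin{lem}\label{lem:ends}
Suppose that $X$ is infinite and the action is minimal. Then some orbit is one-ended, nonamenable, or quasi-isometric to $\bZ$.
\end{lem}

\begin{proof}
Let $Y_k(r)$ be the set of $x$ such that $\Gamma x\smallsetminus B(x,r)$ has at least $k$ infinite components. If $x\notin Y_k(r)$, this is witnessed in a finite ball, by the finite components together with paths joining those points of $\partial B(x,r)$ that lie in a common infinite component. So $Y_k(r)$ is closed, by (U1). Suppose every orbit has at least $k$ ends. By the Baire category theorem, some $Y_k(r_0)$ has nonempty interior. By minimality $X=B(Y_k(r_0),r_1)$ for some $r_1$, and hence $X=Y_k(r_0+r_1)$.

All orbits are infinite. Assume that none is one-ended, so that $X=Y_2(r)$ for some $r$. If some orbit has two ends, then a bi-infinite geodesic joining them meets every ball of radius $r$ in that orbit, so the orbit is quasi-isometric to $\bZ$.

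Otherwise $X=Y_3(r)$ for some $r$. Let $A$ be a nonempty finite subset of an orbit. Choose a maximal $Q\subseteq A$ whose points are more than $2r+1$ apart; then $|A|\le|T|^{2r+1}|Q|$. Collapse each ball $B(q,r)$, $q\in Q$, to a vertex $q$, and take a spanning tree of the resulting graph. This tree has at least three infinite branches at each $q\in Q$. Removing $Q$ from it leaves at least $|Q|+2$ infinite components, as one sees by induction, removing last a vertex that has the rest of $Q$ in a single branch. Each of these components contains a point within distance $r+1$ of $A$, and must leave the finite set $A$, so it meets $B(\partial A,r+1)$. Hence $|A|\le|T|^{3r+2}|\partial A|$, and the orbit is nonamenable.
\end{proof}

\subsection{Towers}\label{sec:towers}

\begin{defn}
A \defbold{tower sequence} for an action of a group $\Gamma$ on $X$ consists of nonempty open sets $U_n$ ($n\ge1$) and elements $1=\gamma_{n,0},\gamma_{n,1},\dots,\gamma_{n,n}$ of $\Gamma$ with two properties: the \defbold{levels} $\gamma_{n,i}U_n$ are pairwise disjoint as $n$ and $i$ vary, and all the elements $\gamma_{n,i+1}\gamma_{n,i}\inv$ lie in one finite subset of $\Gamma$.
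\end{defn}

\begin{prop}\label{prop:towers}
Let a finitely generated group act on $X$ with clopen fixed sets. If some orbit $O$ is one-ended or nonamenable, then there is a tower sequence.
\end{prop}

\begin{proof}
We construct closed sets $K_1,K_2,\dots$, whose interiors will be the sets $U_n$, so that for every $n$,
\begin{equation}\label{eq:avoid}
O\smallsetminus\bigcup_{i\le n}B(K_i,i)\ \text{ has an infinite component.}
\end{equation}
This holds for $n=0$. Given \eqref{eq:avoid} for $n-1$, choose a simple path $z_n,\gamma_{n,1}z_n,\dots,\gamma_{n,n}z_n$ in an infinite component, with $\gamma_{n,i+1}\gamma_{n,i}\inv\in T$. For any small enough closed neighbourhood $K_n$ of $z_n$, the sets $\gamma_{n,i}K_n$ are pairwise disjoint and miss the closed set $\bigcup_{i<n}B(K_i,i)$, which contains all the earlier levels. It remains to show that \eqref{eq:avoid} can be maintained by taking $K_n$ small.

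\emph{Case 1: $O$ is one-ended.} We also choose integers $f_n$. Put $\rho_n=n+2\sum_{i<n}f_i$. Let $H$ be the complement in $O$ of the infinite component of $O\smallsetminus B(z_n,\rho_n)$; it is finite. Choose a finite connected subset $E$ of that component containing $\partial H$, and choose $f_n$ with $H\cup E\subseteq B(z_n,f_n)$. Take $K_n$ small enough to satisfy (U1) and (U2) for $r=2f_n+2$. Each $z\in K_n$ then has copies $H(z),E(z)\subseteq B(z,f_n)$ of $H,E$, and these balls are pairwise disjoint.

Given an infinite connected set $C\subseteq O$, form $C'$ by deleting $H(z)$ and adding $E(z)$, for every $z\in K_n$ such that $H(z)$ meets $C$. Each added set $E(z)$ meets $C$, and a path in $C$ can enter or leave $H(z)$ only through $E(z)$. So $C'$ is infinite and connected. It misses $B(K_n,\rho_n)$ and lies in $B(C,2f_n)$.

Starting from $C=O$, carry out this operation for $K_n$, then for $K_{n-1}$, and so on down to $K_1$. The result is an infinite connected set whose distance from each $K_i$ exceeds $\rho_i-2\sum_{j<i}f_j=i$. This proves \eqref{eq:avoid}.

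\emph{Case 2: $O$ is nonamenable}, with constant $\varepsilon$. Fix positive integers $R_n$ with $\sum_n|T|^n/R_n<\varepsilon$, and put $\rho_n=R_n+n+\sum_{i<n}(2\rho_i+1)$. Take $K_n$ to satisfy (U2) for $r=2\rho_n+2$. A point of $O$ within distance $\rho_i$ of $z\in K_i$ can be moved, by at most $2\rho_i+1$, to a point at distance exactly $\rho_i+1$ from $z$; the new point is outside $B(K_i,\rho_i)$. Doing this as needed for $i=n,\dots,1$, we obtain $v\in O$ with $d(v,K_i)>R_i+i$ for all $i\le n$.

Let $A$ be the component of $v$ in the set in \eqref{eq:avoid}, and suppose it is finite. The set $A'=A\cup\partial A$ is connected, and $\partial A\subseteq\bigcup_{i\le n}B(K_i,i)$. If $z\in K_i$ and $B(z,i)$ meets $A'$, then $A'$ contains a path from $B(z,i)$ to $v$, and hence at least $R_i$ points of $B(z,R_i+i)$. For fixed $i$ these larger balls are disjoint, so there are at most $|A'|/R_i$ such points $z$. Thus
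\[
|\partial A|\le\sum_{i\le n}|T|^i|A'|/R_i<\varepsilon|A'|,
\]
a contradiction. This proves \eqref{eq:avoid}.
\end{proof}

\begin{lem}\label{lem:element}
Let $\Gamma$ be any group acting on $X$ with a tower sequence.
\begin{enumerate}[(i)]
\item There are a finite set $P\subseteq\Gamma$ and a function $c:X\to P$, locally constant on a dense open set, such that $hx=c(x)x$ defines a bijection under which each point of $U_n$ has least period $n+1$.
\item Suppose the action is minimal. Then there is a closed minimal subspace $X'$ of $X\times P^\Gamma$ on which $h'(x,\xi)=\xi_1\cdot(x,\xi)$ defines an element of the topological full group with orbits of every finite size $n+1\ge2$. If $\Gamma$ is countable, $X'$ is an almost one-to-one extension of $X$.
\end{enumerate}
Here $\Gamma$ acts on $P^\Gamma$ by $(\delta\xi)_\gamma=\xi_{\gamma\delta}$.
\end{lem}

\begin{proof}
(i) Permute $\{0,\dots,n\}$ cyclically by going up through the even numbers and down through the odd numbers. If this cycle takes $i$ to $j$, set $c=\gamma_{n,j}\gamma_{n,i}\inv$ on $\gamma_{n,i}U_n$. Set $c=1$ outside the union $L$ of the levels. Since $|i-j|\le2$, only finitely many values occur. The function $c$ is locally constant on the dense open set $L'=L\cup(X\smallsetminus\ol{L})$, and $h$ is as required.

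(ii) The map $x\mapsto(x,(c(\gamma x))_{\gamma\in\Gamma})$ is equivariant. Let $X'$ be a closed minimal subspace of the closure of its image; it projects onto $X$. As $h$ is bijective, for each $x$ there is exactly one $p\in P$ with $c(p\inv x)=p$. Passing to the closure, for each $(x,\xi)\in X'$ there is exactly one $p\in P$ with $\xi_{p\inv}=p$. This says that $h'$ is a bijection of $X'$, so it belongs to the topological full group.

If $(x,\xi)\in X'$ and $\gamma x\in L'$, then $\xi_\gamma=c(\gamma x)$. Hence for any $z\in X'$ lying over $U_n$, the element $h'$ cyclically permutes the $n+1$ points $\gamma_{n,i}z$. Also, the fibre over each point of $\bigcap_\gamma\gamma\inv L'$ is a single point. For countable $\Gamma$ this intersection is nonempty, by the Baire category theorem.
\end{proof}

\subsection{Actions, groups and flows}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:actions}]
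Clearly (ii) implies (iii). Assume (iii). Applied to $X$ itself, it shows that the action has clopen fixed sets. If no orbit were quasi-isometric to $\bZ$, then Lemma~\ref{lem:ends}, Proposition~\ref{prop:towers} and Lemma~\ref{lem:element} would give an almost one-to-one extension and an element $h'$ with finite orbits of unbounded size. Such an element has no minimal-periodic partition. So (i) holds.

Assume (i), and let $\pi:X'\to X$ be an almost one-to-one extension. The points that are alone in their fibre are dense in $X'$. So if $\gamma$ fixes an open set $V\subseteq X$ pointwise, it fixes $\pi\inv V$ pointwise. Thus the fixed set of $\gamma$ in $X'$ is the preimage of its fixed set in $X$, and $\pi$ is an isomorphism on each orbit graph. Hence $X'$ also satisfies (i), and we may assume $X'=X$.

Let $G\le\Fgp{\Gamma}$ be finitely generated, with generators moving each point a distance at most $s$. Let $q:O\to\bZ$ be a quasi-isometry defined on an orbit. We claim that there is $R$ such that, for each $\ell$, there is $\ell'$ with the following property: if $v_0,\dots,v_m\in O$ satisfy $d(v_i,v_{i+1})\le s$ and $d(v_0,v_m)\ge\ell'$, then $B(\{v_0,\dots,v_m\},R)$ contains some ball $B(v_i,\ell)$. Indeed, the numbers $q(v_i)$ come within a fixed distance of every point of the interval between $q(v_0)$ and $q(v_m)$, and we can take $q(v_i)$ near its midpoint. By (U1) and minimality, every ball in $X$ is isomorphic to a ball in $O$, so the same property holds in every orbit.

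Let $K$ be a nonempty closed $G$-invariant subset of $X_\aper$. It contains such sequences for all $\ell'$, so the closed set $B(K,R)$ contains balls of every radius. By compactness it contains a $\Gamma$-orbit, and so equals $X$. Hence $K$ has nonempty interior, and Lemma~\ref{lem:basic}(ii) proves (ii).
\end{proof}

For Theorem~\ref{thm:groups} we use two existence results. Every locally compact group acts freely and continuously on some compact Hausdorff space \cite[Theorem 2.2.1]{Veech}, and every countable group acts freely on the Cantor space \cite{HM}.

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
If $\Gamma$ is locally finite, then finitely generated subgroups of $\Fgp{\Gamma}$ have only finite orbits, and Lemma~\ref{lem:basic}(i) gives (ii). If $\Gamma$ is infinite and virtually cyclic, then (ii) follows from Theorem~\ref{thm:actions}. Clearly (ii) implies (iii).

Suppose that (i) fails. Choose a free minimal compact Hausdorff $\Gamma$-space $Y$, which we take to be metrizable and zero-dimensional if $\Gamma$ is countable. We find a minimal $\Gamma$-space $X$ that has $Y$ as a factor and has a tower sequence.

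First suppose that $\Gamma$ has a finitely generated subgroup $\Lambda$ that is not virtually cyclic. The $\Lambda$-orbits in $Y$ are Cayley graphs of $\Lambda$, so they are not quasi-isometric to $\bZ$. By Lemma~\ref{lem:ends}, applied to a closed $\Lambda$-minimal subspace, they are one-ended or nonamenable. Proposition~\ref{prop:towers} then gives a tower sequence in $X=Y$.

Now suppose that all finitely generated subgroups are virtually cyclic. As (i) fails, there is an infinite cyclic subgroup $A=\grp{a}$ of infinite index. It has finite index in $\grp{a,\gamma}$ for each $\gamma\in\Gamma$, so its orbits on $\Gamma/A$ are finite. Let $L$ be the closure of the image of $\Gamma$ in the symmetric group of $\Gamma/A$, with the topology of pointwise convergence. The stabilizer $C$ in $L$ of the coset $A$ is open. It is the closure of the image of $A$, and so is compact. Thus $L$ is locally compact, and acts freely on a compact Hausdorff space $Z$.

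Let $X$ be a closed $\Gamma$-minimal subspace of $Y\times Z$, choose $(y,z)\in X$, and put $K=X\cap(Y\times Cz)$. This set is nonempty, closed and $A$-invariant. Its translates by representatives of $\Gamma/A$ are pairwise disjoint, so no finite number of translates covers $X$. By minimality, $K$ is nowhere dense.

We choose closed sets $K_n\subseteq X\smallsetminus K$ with nonempty interior such that all the sets $a^iK_n$, $0\le i\le n$, are pairwise disjoint. At stage $n$, the earlier sets have closed union disjoint from $K$. So a point of $K$ has an open neighbourhood $V$ for which $V,aV,\dots,a^nV$ are disjoint from that union and from each other, and we can take $K_n\subseteq V\smallsetminus K$. The interiors of the $K_n$, with $\gamma_{n,i}=a^i$, form a tower sequence.

In either case, Lemma~\ref{lem:element} gives a minimal space $X'\subseteq X\times P^\Gamma$ and an element $h'$. Let $X''$ be the image of $X'$ in $Y\times P^\Gamma$. The action on $X''$ is free and minimal. Since $h'$ is defined in terms of the second coordinate, the same formula defines an element of the topological full group of $X''$, and by freeness this element still has orbits of every finite size $n+1\ge2$. So (iii) fails. If $\Gamma$ is countable, then $X''$ is infinite, minimal, metrizable and zero-dimensional, so it is a Cantor space.
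\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flow}]
Since $\bR$ is abelian and the flow is minimal, all points have the same stabilizer $\Sigma$. This is a proper closed subgroup of $\bR$, so it is countable. We can therefore choose a subgroup $\Gamma\cong\bZ^2$ of $\bR$ with $\Gamma\cap\Sigma=\{0\}$. It acts freely, and its orbits are one-ended. Let $h$ and $c$ be given by Proposition~\ref{prop:towers} and Lemma~\ref{lem:element}(i). The fibres of $c$ form a finite partition whose interiors have dense union. Thus $h$ is in the piecewise group, and it has least period $n+1$ on $U_n$.

Suppose that $X_1,\dots,X_m$ are invariant open sets with dense union, on each of which $h$ is minimal or of finite order. Every $U_n$ meets one of them. However, each $X_i$ contains finite orbits of only finitely many sizes, since a minimal set that contains a finite orbit is equal to it. This is a contradiction.
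\end{proof}

\begin{thebibliography}{99}

\bibitem{AGW} J. Auslander, E. Glasner and B. Weiss, On recurrence in zero dimensional flows, Forum Math. 19 (2007), 107--114.

\bibitem{Bel} R. M. Belinskaya, Partitions of Lebesgue space in trajectories defined by ergodic automorphisms, Funct. Anal. Appl. 2 (1968), 190--199.

\bibitem{Blanc} E. Blanc, Laminations minimales r\'{e}siduellement \`{a} 2 bouts, Comment. Math. Helv. 78 (2003), 845--864.

\bibitem{BK} R. M. Burton and M. Keane, Density and uniqueness in percolation, Comm. Math. Phys. 121 (1989), 501--505.

\bibitem{CC} J. Cantwell and L. Conlon, Generic leaves, Comment. Math. Helv. 73 (1998), 306--336.

\bibitem{DFG} F. Dahmani, K. Fujiwara and V. Guirardel, Solvable groups of interval exchange transformations, Ann. Fac. Sci. Toulouse Math. (6) 29 (2020), 595--618.

\bibitem{EM} G. Elek and N. Monod, On the topological full group of a minimal Cantor $\mathbf{Z}^2$-system, Proc. Amer. Math. Soc. 141 (2013), 3549--3552.

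\bibitem{Ghys} \'{E}. Ghys, Topologie des feuilles g\'{e}n\'{e}riques, Ann. of Math. (2) 141 (1995), 387--422.

\bibitem{HM} G. Hjorth and M. Molberg, Free continuous actions on zero-dimensional spaces, Topology Appl. 153 (2006), 1116--1131.

\bibitem{Kat} Y. Katznelson, On $\alpha\beta$-sets, Israel J. Math. 33 (1979), 1--4.

\bibitem{Keane} M. Keane, Interval exchange transformations, Math. Z. 141 (1975), 25--31.

\bibitem{LM} F. Le Ma\^{i}tre, On a measurable analogue of small topological full groups, Adv. Math. 332 (2018), 235--286.

\bibitem{Mat} H. Matui, Some remarks on topological full groups of Cantor minimal systems, Internat. J. Math. 17 (2006), 231--251.

\bibitem{Reid} C. D. Reid, Orientation of piecewise powers of a minimal homeomorphism, arXiv:1812.00480.

\bibitem{Sz} N. G. Sz\H{o}ke, A Tits alternative for topological full groups, arXiv:1808.09882.

\bibitem{Veech} W. A. Veech, Topological dynamics, Bull. Amer. Math. Soc. 83 (1977), 775--830.

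\end{thebibliography}

\end{document}
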